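\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Ringel duality and extension algebras]{Ringel duality and extension
algebras of quasi-hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Ringel duality commutes with passing to the Yoneda
extension algebra. For a quasi-hereditary algebra this happens exactly when
its extension algebra and that of its Ringel dual are both quasi-hereditary.
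No grading and no Koszul property are required. We deduce that, for Koszul
algebras, Mazorchuk's sufficient condition of being balanced is also
necessary, and that a standard Koszul algebra is balanced if and only if its
Ringel dual is lean.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $A$ be a basic finite-dimensional quasi-hereditary algebra. Denote by
$R(A)$ its Ringel dual (\cite{Ri}) and by $E(A)$ the opposite of the Yoneda
algebra of the sum $L$ of all simple $A$-modules. The simple modules of these
three algebras have a common indexing set. We always equip $R(A)$ and $E(A)$
with the order opposite to that of $A$, and quasi-heredity always refers to
this order. Then $R(A)$ is quasi-hereditary, but $E(A)$ need not be.
Conditions which make $E(A)$ quasi-hereditary were found in
\cite{CPS3,ADL2,ADL3}.

This paper is about the isomorphism $R(E(A))\cong E(R(A))$. Mazorchuk and
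Ovsienko \cite{MO} proved it for positively graded algebras under linearity
and positivity assumptions. Mazorchuk \cite{Ma1} showed that it suffices for
$A$ to be {\em balanced}, which means that the tilting (co)resolutions of the
standard and costandard modules are linear. In \cite{Ma2} he extended this to
standardly stratified algebras, keeping the same hypothesis in the
quasi-hereditary case. All these results concern Koszul algebras and give
sufficient conditions only.

There is an evident necessary condition. The algebra $E(A)$ has to be
quasi-hereditary for $R(E(A))$ to be defined, and $E(R(A))$ has to be
quasi-hereditary if it is to be a Ringel dual. We prove that nothing else is
needed. For an $A$-module $M$ let $\ell(M)$ be the total number of
indecomposable summands in the terms of the minimal complex of tilting
modules representing $M$. Let $\mathcal{S}_\lambda$, $\mathcal{L}_\lambda$ and
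$\mathcal{C}_\lambda$ be these complexes for the standard, simple and
costandard modules $\Delta(\lambda)$, $L(\lambda)$ and $\nabla(\lambda)$.

\begin{theorem}\label{thm1}
For every quasi-hereditary algebra $A$ the following conditions are
equivalent:
\begin{enumerate}[(a)]
\item\label{1a} Both $E(A)$ and $E(R(A))$ are quasi-hereditary.
\item\label{1b} The algebra $E(A)$ is quasi-hereditary, and there is an
isomorphism $R(E(A))\cong E(R(A))$ which preserves the indexing of simple
modules.
\item\label{1c} We have
\begin{align*}
\ell(L)&=\sum_{\lambda}\ell(\Delta(\lambda))\,
\dim\Ext^*_A(L,\nabla(\lambda))\\
&=\sum_{\lambda}\ell(\nabla(\lambda))\,\dim\Ext^*_A(\Delta(\lambda),L).
\end{align*}
\item\label{1d} The algebra $E(A)$ is quasi-hereditary and, for all $\lambda$,
the canonical maps $\mathcal{S}_\lambda\to\mathcal{L}_\lambda$ and
$\mathcal{L}_\lambda\to\mathcal{C}_\lambda$ are termwise split injective and
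termwise split surjective, respectively.
\end{enumerate}
If they hold, the isomorphism in \eqref{1b} can be chosen to respect the
gradings which come from the homological degree.
\end{theorem}

Condition \eqref{1c} involves $A$-modules only, and it takes over the role of
linearity. Both sums in it are always upper bounds for $\ell(L)$ (compare
\cite[Proposition~3.3]{Gr}). For Koszul algebras we obtain the converse of the
result of \cite{Ma1}, together with a criterion which involves only the square
of the radical of the ungraded algebra $R(A)$. The definitions are recalled in
Section~\ref{s2}.

\begin{theorem}\label{thm2}
For every positively graded quasi-hereditary algebra $A$ the following
conditions are equivalent:
\begin{enumerate}[(a)]
\item\label{2a} The algebra $A$ is balanced.
\item\label{2b} The algebra $A$ is Koszul and satisfies the conditions of
Theorem~\ref{thm1}.
\item\label{2c} The algebra $A$ is standard Koszul and $R(A)$ is lean.
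\end{enumerate}
\end{theorem}

In particular, a standard Koszul algebra which is Ringel self-dual as an
ungraded algebra is balanced. Two natural strengthenings of these results are
false. An isomorphism $R(E(A))\cong E(R(A))$ which ignores the indexing does
not force a Koszul algebra to be balanced. Further, the class of algebras in
Theorem~\ref{thm1} is closed under $R$ but, unlike the class of balanced
algebras, it is not closed under $E$.

The idea of representing simple modules by complexes of tilting modules, and
of recognizing these as tilting objects for $E(R(A))$, comes from
\cite{MO,Ma1}. There it is carried out in the abelian category of linear
complexes, which is not available here. We replace that category by a
homological functor from the derived category of $A$ to $E(R(A))$-modules.
The key step is Proposition~\ref{prop6}, where the homological degree alone
forces certain connecting maps to vanish.

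Section~\ref{s2} fixes the notation and recalls the facts that we use. Both
theorems are proved in Section~\ref{s3}. Section~\ref{s4} contains examples,
including the two counterexamples just mentioned.

\section{Quasi-hereditary algebras and their duals}\label{s2}

We work over an algebraically closed field $\Bbbk$ and write $*$ for the
$\Bbbk$-dual. Algebras are basic and finite-dimensional. Modules are
finite-dimensional left modules, and they are ungraded unless stated
otherwise. Let $A$ be quasi-hereditary with respect to the natural order on
$\Lambda=\{1,\dots,n\}$, with primitive idempotents $e_\lambda$. Let
$T=\bigoplus_\lambda T(\lambda)$ be the characteristic tilting module, and let
$\pi_\lambda:\Delta(\lambda)\to L(\lambda)$ and
$\iota_\lambda:L(\lambda)\to\nabla(\lambda)$ be the canonical maps. Our general
references are \cite{CPS1,DR,Ri}.

We use the heredity chain definition in the following form. Let $B$ be an
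algebra whose primitive idempotents, listed in decreasing order, are
$f_1,\dots,f_n$. Then $B$ is quasi-hereditary if and only if, for each $m$, the
quotient $\overline{B}=B/B(f_1+\dots+f_{m-1})B$ satisfies
\begin{equation}\label{eq1}
f_m\overline{B}f_m=\Bbbk,\qquad
\dim\overline{B}f_m\overline{B}=\dim\overline{B}f_m\cdot\dim f_m\overline{B}.
\end{equation}
The standard and costandard modules are then $\overline{B}f_m$ and
$(f_m\overline{B})^*$.

Let $\D$ be the bounded derived category of $A$-modules. For $X,Z\in\D$ put
\[
(X,Z)=\bigoplus_{i\in\mathbb{Z}}\Hom_{\D}(X,Z[i]).
\]
This is a finite-dimensional graded space, and $E(A)=(L,L)^{\op}$. For a graded
space $V$ we put $X\otimes V=\bigoplus_iX[-i]\otimes V_i$ and
$(V^*)_i=(V_{-i})^*$. The space $(\Delta(\lambda),\nabla(\mu))$ is zero if
$\lambda\neq\mu$, and is spanned by $\iota_\lambda\pi_\lambda$ if $\lambda=\mu$.

Let $\D_m$ be the triangulated subcategory generated by $L(1),\dots,L(m)$. It
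is also generated by the first $m$ standard modules, and by the first $m$
costandard modules. Thus $(\Delta(m),\D_{m-1})=0=(\D_{m-1},\nabla(m))$, and the
cones of $\pi_m$ and $\iota_m$ lie in $\D_{m-1}$. The usual semiorthogonal
decompositions of $\D$ (see \cite{CPS1,BB}) provide, for $X\in\D$ and
$m\in\Lambda$, distinguished triangles
\begin{align}
&\Delta(m)\otimes V_m\to X^{(m)}\to X^{(m-1)}\to,
&&V_m=(X,\nabla(m))^*,\label{eq2}\\
&X_{(m-1)}\to X_{(m)}\to\nabla(m)\otimes W_m\to,
&&W_m=(\Delta(m),X).\label{eq3}
\end{align}
Here $X^{(n)}=X_{(n)}=X$, $X^{(0)}=X_{(0)}=0$ and $X^{(m)},X_{(m)}\in\D_m$. For
$U\in\D_m$ we have $(X^{(m)},U)\cong(X,U)$ and $(U,X_{(m)})\cong(U,X)$. We call
\eqref{eq2} and \eqref{eq3} the {\em standard} and the {\em costandard tower}
of $X$. They are compatible with direct sums.

For $X=L(\lambda)$ we have $X^{(\lambda)}=X_{(\lambda)}=X$, and the triangles
with $m=\lambda$ contain $\pi_\lambda$ and $\iota_\lambda$, respectively. For
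$m<\lambda$ the space $V_m$ then lies in negative degrees and $W_m$ lies in
positive degrees.

We say that a (co)homological functor is {\em exact on} a tower if it sends all
triangles of the tower to short exact sequences. Applying $(X,-)$ to the
costandard tower of $Z$, or $(-,Z)$ to the standard tower of $X$, gives
\begin{equation}\label{eq4}
\dim(X,Z)\leq\sum_{m\in\Lambda}\dim(X,\nabla(m))\cdot\dim(\Delta(m),Z).
\end{equation}
We call the pair $X,Z$ {\em tight} if equality holds. This is equivalent to
the exactness of $(X,-)$ on the costandard tower of $Z$, and also to the
exactness of $(-,Z)$ on the standard tower of $X$. Tightness passes to direct
summands.

Put $R=R(A)=\End_A(T)^{\op}$, and recall that $R(R(A))\cong A$. We write $L_R$,
$\Delta_R$, $\nabla_R$ for the corresponding $R$-modules. The functors
\[
\mathrm{F}=\mathcal{R}\Hom_A(T,-),\qquad
\mathrm{G}=\mathcal{R}\Hom_A(-,T)^*
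\]
are equivalences from $\D$ to the bounded derived category of $R$. The first
sends tilting modules to projectives and $\nabla(\lambda)$ to
$\Delta_R(\lambda)$. The second sends tilting modules to injectives and
$\Delta(\lambda)$ to $\nabla_R(\lambda)$. Moreover, $\mathrm{G}$ is
$\mathrm{F}$ followed by the derived Nakayama functor, which is a Serre functor
(\cite{Ha}). Put $S=\mathrm{G}^{-1}(L_R)$ and $S^\vee=\mathrm{F}^{-1}(L_R)$.
Our main tool is the homological functor $\HH$ given by
\begin{equation}\label{eq5}
\HH X=(S,X)\cong(L_R,\mathrm{G}X)\cong(\mathrm{F}X,L_R)^*\cong(X,S^\vee)^*,
\end{equation}
which takes values in graded $E(R)$-modules. The elements of $e_\lambda\HH X$
are said to have {\em weight} $\lambda$.

Every $X\in\D$ is represented by a unique minimal bounded complex
$\mathcal{X}$ of tilting modules, and morphisms in $\D$ are represented by
chain maps between such complexes (\cite{Ha,Gr}). The complex
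$\mathrm{G}\mathcal{X}$ is a minimal complex of injectives, and $\HH X$ is its
socle. This has the following consequences.
\begin{itemize}
\item The multiplicity of $T(\lambda)$ in $\mathcal{X}^i$ is
$\dim e_\lambda(\HH X)_i$. In particular, $\ell(X)=\dim\HH X$.
\item A chain map $f$ between minimal complexes is termwise split injective
(surjective) if and only if $\HH f$ is injective (surjective).
\item The module $\HH\Delta(\lambda)$ lies in degrees $\geq0$ and
$\HH\nabla(\lambda)$ lies in degrees $\leq0$. For both, the degree zero part is
one-dimensional of weight $\lambda$. The map
$\HH(\iota_\lambda\pi_\lambda)$ is nonzero, since $\iota_\lambda\pi_\lambda$
factors through the degree zero term $T(\lambda)$ of $\mathcal{S}_\lambda$ and
$\mathcal{C}_\lambda$.
\end{itemize}

Now let $A$ be {\em positively graded}, that is, $A=\bigoplus_{i\geq0}A_i$ with
radical $\bigoplus_{i>0}A_i$. As in \cite{MO,Ma1}, we put
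$(M\langle i\rangle)_j=M_{i+j}$. We grade $L(\lambda)$, $\Delta(\lambda)$,
$\nabla(\lambda)$ and $T(\lambda)$ so that their weight $\lambda$ part has
degree zero. This induces a grading on $R(A)$. A complex of graded tilting
modules is {\em linear} if its $i$-th term lies in
$\mathrm{add}\,T\langle i\rangle$ for all $i$. The algebra $A$ is
{\em balanced} if all $\mathcal{S}_\lambda$ and $\mathcal{C}_\lambda$ are
linear. It is {\em Koszul} if simple modules have linear projective
resolutions. It is {\em standard Koszul} if standard modules have linear
projective resolutions and costandard modules have linear injective
coresolutions. For Theorem~\ref{thm2} we need two known results.
\begin{enumerate}[(K1)]
\item $A$ is standard Koszul if and only if $A$ is Koszul and $E(A)$ is
quasi-hereditary (\cite{ADL3}).
\item If $A$ is balanced, then $A$ is Koszul, and $R(A)$, $E(A)$, $E(R(A))$ and
$R(E(A))$ are balanced quasi-hereditary algebras (\cite[Theorem~1]{Ma1}).
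\end{enumerate}

Finally, let $B$ be an algebra with radical $J$ and primitive idempotents
$e_\lambda$, ordered by $\preceq$. Put
$\varepsilon_\lambda=\sum_{\nu\succeq\lambda}e_\nu$. Following \cite{ADL1}, we
call $B$ {\em lean} if
\[
e_\mu J^2e_\lambda=e_\mu J\varepsilon_{\min(\lambda,\mu)}Je_\lambda
\quad\text{for all }\lambda,\mu,
\]
where the minimum is taken with respect to $\preceq$.

\section{The main results}\label{s3}

We first describe when $E(A)$ is quasi-hereditary. Call $X\in\D$
{\em left pure} if all maps $(X,L(m))\to(X,\nabla(m))$ induced by $\iota_m$ are
surjective. Call $Z\in\D$ {\em right pure} if all maps
$(L(m),Z)\to(\Delta(m),Z)$ induced by $\pi_m$ are surjective. Surjectivity
conditions of this kind go back to \cite{CPS2}.

\begin{lemma}\label{lem3}
\begin{enumerate}[(i)]
\item\label{3i} If $X$ is left pure and $Z$ is right pure, then the pair $X,Z$
is tight. Moreover, $(X,Z_{(m)})$ is spanned by products $gf$ with
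$f\in(X,L(\nu))$, $g\in(L(\nu),Z_{(m)})$ and $\nu\leq m$.
\item\label{3ii} If the pair $X,L$ is tight, then $X$ is left pure. If the pair
$L,Z$ is tight, then $Z$ is right pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in(X,L(m))$ and $g\in(L(m),Z_{(m)})=(L(m),Z)$. Since
$(L(m),\nabla(m))=\Bbbk\iota_m$, the map from the costandard tower of $Z$ acts
as follows:
\begin{equation}\label{eq6}
(X,Z_{(m)})\to(X,\nabla(m))\otimes(\Delta(m),Z),\qquad
gf\mapsto\iota_mf\otimes g\pi_m.
\end{equation}
Under the assumptions of \eqref{3i} these elements span the target. So
\eqref{eq6} is surjective for all $m$, which means that the pair is tight. The
spanning statement follows by induction on $m$.

For \eqref{3ii}, apply $(X,-)$ to the $m$-th triangle of the costandard tower
of $L(m)$, and $(-,Z)$ to the $m$-th triangle of its standard tower.
\end{proof}

Versions of the next statement under parity or Koszul assumptions are in
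\cite{CPS3,ADL3}; see also \cite{ADL2}. We need it without such assumptions and
therefore give a proof.

\begin{proposition}\label{prop4}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item\label{4i} $E(A)$ is quasi-hereditary;
\item\label{4ii} the pair $L,L$ is tight;
\item\label{4iii} $L$ is left pure and right pure.
\end{enumerate}
If they hold, the standard and costandard $E(A)$-modules are $(L,\nabla(m))$
and $(\Delta(m),L)^*$, with top and socle in degree zero, respectively.
\end{proposition}

\begin{proof}
Conditions \eqref{4ii} and \eqref{4iii} are equivalent by Lemma~\ref{lem3}. Put
$E=E(A)$ and $J_m=E(e_1+\dots+e_m)E$. The image of the natural map
$\varphi_m:(L,L_{(m)})\to(L,L)$ contains $J_m$, because
$(L(\nu),L_{(m)})=(L(\nu),L)$ for $\nu\leq m$. Consider the statement
\[
(\ast_m)\qquad\varphi_m\text{ is injective and its image is }J_m.
\]
It is equivalent to $\dim(L,L_{(m)})=\dim J_m$, and it is trivial for $m=0$.

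Assume $(\ast_{m-1})$. Then $(L,L_{(m-1)})\to(L,L_{(m)})$ is injective, so we
have an exact sequence
\begin{equation}\label{eq7}
0\to J_{m-1}\to(L,L_{(m)})\to(L,\nabla(m))\otimes(\Delta(m),L)\to0.
\end{equation}
Put $\overline{E}=E/J_{m-1}$. In \eqref{eq7} we restrict either the second or
the first argument $L$ to its summand $L(m)$. By \eqref{eq6}, composition with
$\iota_m$ and with $\pi_m$ then gives isomorphisms of graded left and right
$E$-modules
\[
\overline{E}e_m\cong(L,\nabla(m)),\qquad e_m\overline{E}\cong(\Delta(m),L).
\]
In particular, $e_m\overline{E}e_m=\Bbbk$. Comparing dimensions in \eqref{eq7},
we see that \eqref{eq1} holds for $\overline{E}$ and $e_m$ if and only if
$(\ast_m)$ holds. Thus \eqref{4i} is equivalent to the validity of all
$(\ast_m)$, and in that case the standard and costandard modules are as stated.

If all $(\ast_m)$ hold, then the sequences \eqref{eq7} give \eqref{4ii}.
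Conversely, \eqref{4ii} implies that all $\varphi_m$ are injective. By
\eqref{4iii} and Lemma~\ref{lem3}\eqref{3i}, the image of $\varphi_m$ is $J_m$.
\end{proof}

\begin{corollary}\label{cor5}
The algebra $E(R)$ is quasi-hereditary if and only if the pair $S,S^\vee$ is
tight. In this case $\HH\Delta(m)$ and $\HH\nabla(m)$ are the standard and the
costandard $E(R)$-modules, with top and socle in degree zero, respectively.
\end{corollary}

\begin{proof}
By \eqref{eq5} we have $\HH\Delta(m)\cong(L_R,\nabla_R(m))$ and
$\HH\nabla(m)\cong(\Delta_R(m),L_R)^*$, while $\dim(S,S^\vee)=\dim(L_R,L_R)$.
Hence the tightness of $S,S^\vee$ and the tightness of $L_R,L_R$ both amount to
the equality
\[
\dim E(R)=\sum_m\ell(\Delta(m))\,\ell(\nabla(m)).
\]
Now apply Proposition~\ref{prop4} to $R$.
\end{proof}

We come to the step which links the two quasi-heredity assumptions.

\begin{proposition}\label{prop6}
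If $E(A)$ and $E(R)$ are quasi-hereditary, then $\HH\pi_\lambda$ is injective
and $\HH\iota_\lambda$ is surjective for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
We use induction on $\lambda$ and consider the two towers of $X=L(\lambda)$.

Let $m<\lambda$, and let $u:\Delta(m)\otimes V_m\to X^{(m)}$ be the map in
\eqref{eq2}. The pair $X,L(m)$ is tight by Proposition~\ref{prop4}, so
$(-,L(m))$ is exact on the standard tower of $X$. Hence there is a morphism
$v:X^{(m)}\to L(m)\otimes V_m$ with $vu=\pi_m\otimes\mathrm{id}$. As $\HH\pi_m$
is injective by induction, so is $\HH u$. It follows that
$\HH X^{(\lambda-1)}$ has a filtration with subquotients
$\HH\Delta(m)\otimes V_m$, where $m<\lambda$.

By Corollary~\ref{cor5}, the module $\HH\Delta(m)$ is generated by an element
of degree zero and weight $m$. The space $V_m$ lies in negative degrees.
Therefore $\HH X^{(\lambda-1)}$ is generated by elements of degree $\leq-1$ and
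weight $<\lambda$. On the other hand, $\HH(\Delta(\lambda)[1])$ lies in degrees
$\geq-1$, and its part of degree $-1$ has weight $\lambda$. So the connecting
homomorphism
\[
\HH X^{(\lambda-1)}\to\HH(\Delta(\lambda)[1])
\]
annihilates all generators and is zero. Thus $\HH\pi_\lambda$ is injective.

Next let $u':X_{(m)}\to\nabla(m)\otimes W_m$ be the map in \eqref{eq3}, again
with $m<\lambda$. Since the pair $L(m),X$ is tight, there is
$v':L(m)\otimes W_m\to X_{(m)}$ with $u'v'=\iota_m\otimes\mathrm{id}$. By
induction $\HH u'$ is surjective. So $\HH X_{(\lambda-1)}$ is filtered by the
modules $\HH\nabla(m)\otimes W_m$ with $m<\lambda$. By Corollary~\ref{cor5},
its socle lies in degrees $\geq1$ and weights $<\lambda$. But
$\HH(\nabla(\lambda)[-1])$ lies in degrees $\leq1$, and its part of degree $1$
has weight $\lambda$. Hence the image of
$\HH(\nabla(\lambda)[-1])\to\HH X_{(\lambda-1)}$ meets the socle trivially, and
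is zero. Thus $\HH\iota_\lambda$ is surjective.
\end{proof}

The following argument is modelled on the computation of morphisms between
pointwise pure perverse sheaves in \cite{Gi}.

\begin{lemma}\label{lem7}
Assume that $E(R)$ is quasi-hereditary, and that $\HH$ is exact on the standard
tower of $X$ and on the costandard tower of $Z$. Then $\HH$ induces a bijection
$(X,Z)\to\Hom_{E(R)}(\HH X,\HH Z)$, where on the right we take homomorphisms of
all degrees.
\end{lemma}

\begin{proof}
For $X=\Delta(\lambda)$ and $Z=\nabla(\mu)$ both sides have dimension
$\delta_{\lambda\mu}$ by Corollary~\ref{cor5}. The map is bijective since
$\HH(\iota_\lambda\pi_\lambda)\neq0$.

Suppose that $\HH$ sends a triangle $X'\to X\to X''\to$ to a short exact
sequence of modules with standard filtrations, and that $\HH Z$ has a
costandard filtration. Suppose also that the claim holds for $X',Z$ and for
$X'',Z$. The functor $\Hom_{E(R)}(-,\HH Z)$ preserves the exactness of this
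sequence. Hence $(X'',Z)\to(X,Z)$ is injective, and so
\[
0\to(X'',Z)\to(X,Z)\to(X',Z)\to0
\]
is exact. The five lemma gives the claim for $X,Z$. The same reasoning applies
to triangles in the second argument. The lemma follows by induction, first
along the tower of $Z$ with $X$ a standard module, and then along the tower of
$X$.
\end{proof}

\begin{proposition}\label{prop8}
Assume that the pairs $S,L$ and $L,S^\vee$ are tight. Then $E(R)$ is
quasi-hereditary, and $\HH L(\lambda)$ is its indecomposable tilting module
corresponding to $\lambda$. There is an isomorphism $E(A)\cong R(E(R))$ of
graded algebras which preserves the indexing.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem3}\eqref{3ii}, $S$ is left pure and $S^\vee$ is right pure. So
the pair $S,S^\vee$ is tight by Lemma~\ref{lem3}\eqref{3i}, and $E(R)$ is
quasi-hereditary by Corollary~\ref{cor5}.

In view of \eqref{eq5}, our assumptions say that $\HH$ is exact on both towers
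of each $L(\lambda)$. Hence $\HH L(\lambda)$ has a standard and a costandard
filtration, so it is a tilting module. Lemma~\ref{lem7} gives an isomorphism of
graded algebras
\[
(L,L)\cong\End_{E(R)}(\HH L).
\]
As $(L(\lambda),L(\lambda))$ is local, $\HH L(\lambda)$ is indecomposable. Its
standard filtration contains $\HH\Delta(\lambda)$ once, without a shift, and
otherwise only shifts of $\HH\Delta(m)$ with $m<\lambda$. So it is the tilting
module corresponding to $\lambda$, with its standard grading. Passing to
opposite algebras completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{eq5}, condition \eqref{1c} says that the pairs $L,S^\vee$ and $S,L$
are tight. The condition on chain maps in \eqref{1d} says that all
$\HH\pi_\lambda$ are injective and all $\HH\iota_\lambda$ are surjective. In
other words, it says that $S^\vee$ is right pure and $S$ is left pure.

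Thus \eqref{1a} implies \eqref{1d} by Proposition~\ref{prop6}. Next,
\eqref{1d} implies \eqref{1c} by Proposition~\ref{prop4} and
Lemma~\ref{lem3}\eqref{3i}. Since Ringel duals are quasi-hereditary, \eqref{1c}
implies \eqref{1a} by Proposition~\ref{prop8}, and \eqref{1b} implies
\eqref{1a}.

Finally, assume \eqref{1a}. As $R(R(A))\cong A$, the algebra $R(A)$ satisfies
\eqref{1a} too, and hence \eqref{1c}. Proposition~\ref{prop8} applied to $R(A)$
gives a graded isomorphism $E(R(A))\cong R(E(A))$ which preserves the indexing.
This proves \eqref{1b} and the last assertion.
\end{proof}

We turn to Theorem~\ref{thm2}. Let $B$ be an algebra with radical $J$, and let
$\varepsilon$ be a sum of some of its idempotents $e_\nu$, including $e_\lambda$
and $e_\mu$. The exact functor $M\mapsto\varepsilon M$ induces a map
\begin{equation}\label{eq8}
\Ext^1_B(L(\lambda),L(\mu))\to
\Ext^1_{\varepsilon B\varepsilon}(\varepsilon L(\lambda),\varepsilon L(\mu)).
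\end{equation}
It is dual to the projection
$e_\mu Je_\lambda/e_\mu J\varepsilon Je_\lambda\to
e_\mu Je_\lambda/e_\mu J^2e_\lambda$. So it is surjective if and only if
$e_\mu J^2e_\lambda=e_\mu J\varepsilon Je_\lambda$. This leads to the following
observation (compare \cite{ADL1,ADL2}).

\begin{lemma}\label{lem9}
If $B$ and $E(B)$ are quasi-hereditary, then $B$ is lean.
\end{lemma}

\begin{proof}
Let $\lambda\preceq\mu$ and $\varepsilon=\varepsilon_\lambda$. The minimal
projective resolution of $\Delta(\lambda)$ has terms in
$\mathrm{add}\,B\varepsilon$, and
$\varepsilon\Delta(\lambda)=\varepsilon L(\lambda)$. So the target of
\eqref{eq8} is $\Ext^1_B(\Delta(\lambda),L(\mu))$, and \eqref{eq8} is the map
induced by $\pi_\lambda$. It is surjective by Proposition~\ref{prop4}. For
$\mu\preceq\lambda$ take $\varepsilon=\varepsilon_\mu$ and use the injective
coresolution of $\nabla(\mu)$.
\end{proof}

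\begin{proposition}\label{prop10}
If $A$ is standard Koszul and $E(R)$ is quasi-hereditary, then $A$ is balanced.
\end{proposition}

\begin{proof}
By (K1) the conditions of Theorem~\ref{thm1} hold. We show by induction on
$\lambda$ that $\mathcal{S}_\lambda$ and $\mathcal{C}_\lambda$ are linear,
working in the derived category of graded modules.

The costandard tower of $X=L(\lambda)$ exists in this category as well. Its
$m$-th layer contains $\nabla(m)\langle j\rangle[-i]$ with multiplicity equal to
the dimension of the $i$-th graded extension space from
$\Delta(m)\langle j\rangle$ to $L(\lambda)$. Since $A$ is standard Koszul, only
$j=i$ occurs. For $m<\lambda$ these objects are represented by linear complexes
of tilting modules, by induction. Taking cones, we see that $X_{(\lambda-1)}$ is
represented by a linear complex $\mathcal{Y}$. Hence $L(\lambda)$ is
represented by a complex with terms
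$\mathcal{Y}^i\oplus\mathcal{C}^i_\lambda$, and $\mathcal{L}_\lambda$ is a
direct summand of it. For $i>0$ we have $\mathcal{C}^i_\lambda=0$, and so
$\mathcal{L}^i_\lambda\in\mathrm{add}\,T\langle i\rangle$.

Minimal complexes remain minimal after forgetting the grading. By
Theorem~\ref{thm1}\eqref{1d}, the homogeneous map
$\mathcal{S}^i_\lambda\to\mathcal{L}^i_\lambda$ has a left inverse. The degree
zero component of this left inverse is again a left inverse. Thus
$\mathcal{S}^i_\lambda\in\mathrm{add}\,T\langle i\rangle$ for $i>0$. As
$\mathcal{S}^0_\lambda=T(\lambda)$, the complex $\mathcal{S}_\lambda$ is linear.

Dually, the standard tower shows that
$\mathcal{L}^i_\lambda\in\mathrm{add}\,T\langle i\rangle$ for $i<0$. The split
surjections $\mathcal{L}^i_\lambda\to\mathcal{C}^i_\lambda$ then show that
$\mathcal{C}_\lambda$ is linear.
\end{proof}

\begin{proposition}\label{prop11}
If $A$ is standard Koszul and $R$ is lean, then $E(R)$ is quasi-hereditary.
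\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put
$\overline{A}=A/Ae_nA$ and $\varepsilon=e_1+\dots+e_{n-1}\in R$. The algebra
$\overline{A}$ is standard Koszul, since extensions between
$\overline{A}$-modules are the same over $\overline{A}$ and over $A$. Its Ringel
dual is $\overline{R}=\varepsilon R\varepsilon$, which is lean because $n$ is
the minimal index for $R$. By induction $E(\overline{R})$ is quasi-hereditary,
and by Proposition~\ref{prop10} the algebra $\overline{A}$ is balanced. So
$\overline{R}$ is Koszul by (K2). In particular, $E(\overline{R})$ is generated
in degrees $0$ and $1$.

The functor $M\mapsto\varepsilon M$ induces an algebra homomorphism
$E(R)\to E(\overline{R})$. It is surjective in degree $0$. It is surjective in
degree $1$ by \eqref{eq8}, since $R$ is lean. Hence it is surjective. For
$\lambda<n$ and any $\mu$ consider the commutative square
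\[
\xymatrix{
\Ext^*_R(L_R(\lambda),L_R(\mu))\ar[r]\ar[d]&
\Ext^*_R(\Delta_R(\lambda),L_R(\mu))\ar[d]\\
\Ext^*_{\overline{R}}(\varepsilon L_R(\lambda),\varepsilon L_R(\mu))\ar[r]&
\Ext^*_{\overline{R}}(\varepsilon\Delta_R(\lambda),\varepsilon L_R(\mu)).}
\]
We have just seen that the left map is surjective. The bottom map is surjective
by Proposition~\ref{prop4} for $\overline{R}$. The right map is bijective,
because the projective resolution $\mathrm{F}\mathcal{C}_\lambda$ of
$\Delta_R(\lambda)$ has terms in $\mathrm{add}\,R\varepsilon$. Therefore the top
map is surjective. It is also surjective for $\lambda=n$, as $\Delta_R(n)$ is
simple. So $L_R$ is right pure.

The same argument with the injective coresolutions
$\mathrm{G}\mathcal{S}_\lambda$ of $\nabla_R(\lambda)$ shows that $L_R$ is left
pure. Proposition~\ref{prop4} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
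Condition \eqref{2a} implies \eqref{2b} by (K2). Condition \eqref{2b} implies
\eqref{2c} by (K1) and Lemma~\ref{lem9}. Condition \eqref{2c} implies
\eqref{2a} by Propositions~\ref{prop11} and \ref{prop10}.
\end{proof}

\begin{corollary}\label{cor12}
Let $A$ be standard Koszul. If $R(A)$ is standard Koszul for some positive
grading, not assumed to be related to that of $A$, then $A$ is balanced. This
applies, in particular, if $A$ is Ringel self-dual as an ungraded
quasi-hereditary algebra.
\end{corollary}

\begin{proof}
The algebra $E(R(A))$ is quasi-hereditary by (K1), so
Proposition~\ref{prop10} applies.
\end{proof}

\section{Examples}\label{s4}

\begin{example}\label{ex13}
Cline, Parshall and Scott say that $A$ has a {\em Kazhdan--Lusztig theory} if
there is a function $l:\Lambda\to\mathbb{Z}$ such that
$\Ext^i_A(\Delta(\mu),L(\lambda))$ and $\Ext^i_A(L(\lambda),\nabla(\mu))$ vanish
unless $i\equiv l(\lambda)-l(\mu)\pmod 2$. Then $E(A)$ is quasi-hereditary by
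\cite{CPS3}. So $R(E(A))\cong E(R(A))$ whenever both $A$ and $R(A)$ have such a
theory. One need not know that $A$ admits a grading, and the two functions $l$
may be unrelated.
\end{example}

\begin{example}\label{ex14}
Let $A$ be directed, that is, suppose that all arrows of its quiver increase
the index, or that all of them decrease it. Then $R(A)$, $E(A)$ and $E(R(A))$
are directed, so $A$ satisfies Theorem~\ref{thm1}\eqref{1a} whatever its
relations are. By the K\"unneth formula, the three numbers in
Theorem~\ref{thm1}\eqref{1c} are multiplicative under tensor products of
algebras, ordered lexicographically. Hence Theorem~\ref{thm1} applies to the
tensor product of any directed algebra with any balanced algebra. In general
such a product is neither directed nor Koszul.
\end{example}

In the remaining examples modules are representations of quivers, and a path is
written as the sequence of its vertices. For a set $I$ of vertices, $M(I)$ is
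the representation with $\Bbbk$ at the vertices in $I$, zero elsewhere, and the
identity on all arrows inside $I$.

\begin{example}\label{ex15}
The indexing cannot be ignored in Theorem~\ref{thm1}\eqref{1b}. Let $A$ be the
path algebra of
\[
5\longleftarrow2\longrightarrow3\longleftarrow4\longrightarrow1.
\]
It is hereditary with radical square zero, and it is standard Koszul. The
modules $T(1),\dots,T(5)$ are
\[
L(1),\quad L(2),\quad M(23),\quad M(1234),\quad M(25).
\]
Hence $R(A)^{\op}$ is given by the quiver with relation
\[
\xymatrix@R=1em{1\ar[r]&4\ar[r]&2&5\ar[l]\\3\ar[ur]&&&}
\qquad 142=0.
\]
The path $342$ is nonzero, so $R(A)$ is not lean. Thus $A$ is not balanced, and
the conditions of Theorem~\ref{thm1} fail.

The algebra $R(A)$ is quadratic monomial, hence Koszul for the path length
grading. Its dual $E(R(A))$ is given by the displayed quiver with the relation
$342=0$. Interchanging $1$ and $3$ gives $E(R(A))\cong R(A)^{\op}$. On the other
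hand, $\lambda\mapsto6-\lambda$ is an automorphism of the quiver of $A$ which
reverses the order. So $E(A)\cong A^{\op}$ as quasi-hereditary algebras, and
\[
R(E(A))\cong R(A)^{\op}\cong E(R(A))
\]
as abstract algebras. The example also shows that in Corollary~\ref{cor12} it
is not enough for $R(A)$ to be Koszul.
\end{example}

\begin{example}\label{ex16}
The class of algebras in Theorem~\ref{thm1} is not closed under $E$. Take the
quiver
\[
\xymatrix@R=1.5em{
5\ar[r]\ar[d]&6\ar[r]\ar[d]&7\ar[r]\ar[d]&8\ar[d]\\
1\ar[r]&2\ar[r]&3\ar[r]&4}
\]
and add one more arrow $1\to8$. Let $A$ be its path algebra modulo
\[
562=512,\quad673=623,\quad784=734,\quad184=1234,\quad678=518=0.
\]
The indecomposable projectives, in the order of their indices, are
\begin{gather*}
M(12348),\quad M(234),\quad M(34),\quad M(4),\\
M(123567),\quad M(2367),\quad M(3478),\quad M(48).
\end{gather*}
For $\lambda\leq4$ the module $\Delta(\lambda)$ is simple, and there is an exact
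sequence
\begin{equation}\label{eq9}
0\to\Delta(\lambda)\to\Delta(\lambda+4)\to L(\lambda+4)\to0.
\end{equation}
The projectives are filtered by these standard modules, so $A$ is
quasi-hereditary. The costandard modules are
\begin{gather*}
M(1),\quad M(12),\quad M(123),\quad M(234),\\
M(5),\quad M(56),\quad M(567),\quad M(178).
\end{gather*}
For $\lambda\leq4$ we have $T(\lambda)=\nabla(\lambda)$, while $T(\lambda+4)$ is
the injective envelope of $L(\lambda)$. These four injectives are $M(15)$,
$M(1256)$, $M(123567)$ and $M(123478)$. We have
$T(\lambda+4)/T(\lambda)\cong\nabla(\lambda+4)$, which determines
$\ell(\nabla(\lambda))$ for all $\lambda$. Writing $T_\lambda$ and
$\nabla_\lambda$ for brevity, we obtain the following table.
\[
\begin{array}{c|l|l|c|c|c}
\lambda&\mathcal{S}_\lambda&\text{coresolution of }L(\lambda)&
\ell(\Delta)&\ell(\nabla)&\ell(L)\\\hline
1&T_1&\nabla_1&1&1&1\\
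2&T_2\to T_1&\nabla_2\to\nabla_1&2&1&2\\
3&T_3\to T_2&\nabla_3\to\nabla_2&2&1&2\\
4&T_4\to T_3\to T_1&\nabla_4\to\nabla_3\to\nabla_1&3&1&3\\
5&T_5&\nabla_5&1&2&2\\
6&T_6\to T_5&\nabla_6\to\nabla_5&2&2&4\\
7&T_7\to T_6&\nabla_7\to\nabla_6&2&2&4\\
8&T_8\to T_7\oplus T_2\to T_6&
\nabla_8\to\nabla_7\oplus\nabla_1\to\nabla_6&4&2&7
\end{array}
\]
For the last column, note that $\mathcal{S}_\lambda$ and
$\mathcal{S}_{\lambda+4}$ have no common indecomposable summand in their terms.
So the cone of the map between them given by \eqref{eq9} is minimal, and it
equals $\mathcal{L}_{\lambda+4}$. Together with \eqref{eq9}, this gives the
first equality in Theorem~\ref{thm1}\eqref{1c}.

No costandard module is repeated in any of the listed coresolutions. Hence
$\dim\Ext^*_A(\Delta(\mu),L(\lambda))$ is the multiplicity of $\nabla_\mu$ in row
$\lambda$. In each row the numbers $\ell(\nabla_\mu)$ add up to
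$\ell(L(\lambda))$, which gives the second equality. Thus $A$ satisfies the
conditions of Theorem~\ref{thm1}.

Let $x\in\Ext^2_A(L(1),L(4))$ be the Yoneda product of the classes of the arrows
$1\to8$ and $8\to4$. If $x$ were zero, there would be a module with composition
factors $L(1)$, $L(8)$, $L(4)$ on which the path $184$ acts nontrivially. This
contradicts $184=1234$, so $x\neq0$. The quiver has no path of length two from
$1$ to $4$ inside $\{1,2,3,4\}$. So $x$ is not a sum of products of elements of
positive degree passing through these vertices. This means that $E(A)$ is not
lean. By Lemma~\ref{lem9}, $E(E(A))$ is not quasi-hereditary, and hence $E(A)$
does not satisfy the conditions of Theorem~\ref{thm1}. By Theorem~\ref{thm2}
and (K2), it also follows that $A$ is not Koszul for any grading.
\end{example}

\end{document}
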